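\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem \ref{thm:main}}
\newtheorem*{theoB}{Theorem \ref{thm:converse}}
\newtheorem*{coroC}{Corollary \ref{cor:dense}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Essential dimension and rational points]{Essential dimension of group schemes\\ and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
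Tossici proved that, in a family of affine group schemes over an integral base, the essential dimension of the fibers over a dense open set is at most that of the generic fiber. We prove a converse in characteristic $p>0$. For any scheme $X$ of finite presentation over a ring of characteristic $p$, we construct a group scheme whose essential dimension over a field $K$ is $1$ if $X(K)\neq\emptyset$ and $2$ otherwise. It follows that a variety in characteristic $p$ has dense rational points if and only if passing to its function field preserves the essential dimension of every affine group scheme of finite type. This answers a question of Tossici. In characteristic zero the answer is negative.
\end{abstract}

\maketitle

\section{Introduction}

Essential dimension measures how many parameters are needed to define a torsor. It goes back to Buhler and Reichstein \cite{BR}, and we use it in the functorial form due to Merkurjev \cite{BF}. This paper is about its dependence on the base field.

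Throughout, a \emph{group scheme} is affine, flat and of finite presentation over its base, and cohomology is fppf cohomology. If $A$ is a ring, an \emph{$A$-field} is a field with a homomorphism from $A$.

\begin{defi}
Let $G$ be a group scheme over a field $K$ and let $E/K$ be an extension. A \emph{field of definition} of a class in $H^1(E,G)$ is a field $K\subseteq F\subseteq E$ such that the class comes from $H^1(F,G)$. The \emph{essential dimension} $\ed_KG$ is the least $d$ such that every class, over every $E$, has a field of definition of transcendence degree at most $d$ over $K$. If $G$ is given over another base, we write $\ed_KG$ for $\ed_KG_K$.
\end{defi}

Enlarging $K$ cannot increase $\ed_KG$ \cite[Proposition 1.5]{BF}. Our starting point is the following result on the fibers of a family.

\begin{theo}[{\cite[Theorem 4.1]{To}}]\label{thm:To}
If $G$ is a group scheme over an integral locally noetherian scheme $S$, then $\ed_{k(s)}G\le \ed_{k(S)}G$ for all $s$ in some non-empty open subscheme of $S$.
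\end{theo}

Tossici deduces that $\ed_kG=\ed_{k(X)}G$ whenever $X$ is an integral $k$-scheme of finite type with dense rational points \cite[Corollary 4.4]{To}. For $X=\mathbb A^1$ this is \cite[Theorem 8.4]{BF}. He then asks about the converse.

\smallskip
\textit{(Q) Suppose that the extension $k(X)/k$ preserves the essential dimension of all group schemes over $k$. Must $X(k)$ be Zariski dense in $X$?}
\smallskip

To our knowledge a positive answer was recorded only over finite fields, where it follows from results of Nguyen Duy Tan (see \cite{NDT} and \cite[\S4]{To}). Our main result says that in positive characteristic essential dimension detects the existence of a rational point on an arbitrary scheme of finite presentation.

\begin{theoA}
Let $A$ be an $\mathbb F_p$-algebra and $X$ an $A$-scheme of finite presentation. There exists a group scheme $G$ over $A$, with connected unipotent fibers, such that for every $A$-field $K$
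\[
\ed_KG=\begin{cases}1&\text{if }X(K)\neq\emptyset,\\ 2&\text{if }X(K)=\emptyset.\end{cases}
\]
\end{theoA}

This turns Theorem \ref{thm:To} into a necessary and sufficient condition.

\begin{theoB}
Let $A$ be a noetherian $\mathbb F_p$-algebra and let $K$, $L$ be $A$-fields. Then $\ed_LG\le\ed_KG$ for every group scheme $G$ over $A$ if and only if every $A$-scheme of finite type with a $K$-point has an $L$-point.
\end{theoB}

In particular (Q) has a positive answer over every field of positive characteristic.

\begin{coroC}
Let $k$ be a field of characteristic $p>0$ and $X$ an integral $k$-scheme of finite type. Then $X(k)$ is Zariski dense if and only if $\ed_kG=\ed_{k(X)}G$ for every group scheme $G$ over $k$.
\end{coroC}

The closest later work on Theorem \ref{thm:To} concerns discrete valuation rings. There the inequality holds at the closed point for finite groups with no nontrivial normal $p$-subgroup, where $p$ is the residue characteristic, by Brosnan, Reichstein and Vistoli \cite{BRV}. Reichstein and Scavia \cite{RS} proved it for constant families in characteristic zero, and for reductive groups under a tameness assumption. Our theorem shows how far this is from the general case. In characteristic $p$ the inequality can hold exactly on any prescribed dense constructible subset of an affine base (Corollary \ref{cor:constructible}). It can fail even for a constant family over a smooth curve over an infinite field (Example \ref{ex:elliptic}). We also find that essential dimension is not computable over $\mathbb F_p(s)$ (Corollary \ref{cor:undecidable}).

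The hypothesis on the characteristic cannot be dropped. It follows quickly from \cite{RS} that (Q) has a negative answer over $\mathbb Q$ (Example \ref{ex:fermat}).

The idea of the construction is the following. We encode $X$ in a nilpotent group $H$ with a homomorphism onto $\Ga$, which splits when $X$ has a point. The kernel has no nontrivial torsors over fields, so essential dimension does not see it directly. We therefore cover it by a group of polynomial matrices whose twisted forms behave like Tits' wound unipotent groups (for these, and for Gabber's non-commutative example, see \cite[Appendix B]{CGP}; they were used to study essential dimension in \cite{NDT}). This is done in \S\ref{sec:aux} and \S\ref{sec:group}. In \S\ref{sec:lower} we show that a one-parameter family of torsors which contains a certain test torsor must have a pole, and we read off a point of $X$ from its Laurent expansion there. The applications are in \S\ref{sec:appl}.

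\section{Two auxiliary groups}\label{sec:aux}

Until the end of \S\ref{sec:lower} we fix an $\mathbb F_p$-algebra $A$ and an $A$-scheme $X$ of finite presentation. We first put the equations of $X$ in bilinear form.

\begin{lemm}\label{lem:beta}
There exists a bilinear map $\beta:A^N\times A^N\to A^m$, with $N\ge2$, such that for every $A$-field $K$ the following are equivalent.
\begin{itemize}
\item[(i)] $X(K)\ne\emptyset$.
\item[(ii)] There are vectors $v=(1,0,*,\dots,*)$ and $v'=(0,1,*,\dots,*)$ in $K^N$ such that $\beta$ is zero on the plane they span.
\item[(iii)] There is a plane in $K^N$, projecting isomorphically onto the first two coordinates, on which $\beta$ is symmetric and, if $p=2$, alternating.
\end{itemize}
\end{lemm}

\begin{proof}
Replacing $X$ by the disjoint union of a finite affine cover, we may assume it affine. After adding variables, it is defined in $\mathbb A^{e+1}$ by $\xi_0=1$ and finitely many equations $\sum_{i,j}c_{lij}\xi_i\xi_j=0$. Put $N=2e+2$, with coordinates $\xi_0,\xi_0',\dots,\xi_e,\xi_e'$ in this order. If $p=2$, the components of $\beta$ are the forms $\sum c_{lij}\,\xi_i\otimes\xi_j$. If $p$ is odd, they are the alternating forms
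\[
\xi_0\wedge\xi_i,\qquad \xi_i\wedge\xi_0'-\xi_0\wedge\xi_i',\qquad \textstyle\sum c_{lij}\,\xi_i\wedge\xi_j'.
\]
Given $b\in X(K)$, the vectors $v$ and $v'$ with $(\xi,\xi')=(b,0)$ and $(0,b)$ satisfy (ii). Clearly (ii) implies (iii).

Assume (iii), and take the basis $v=(1,0,\dots)$, $v'=(0,1,\dots)$ of the plane. If $p=2$, then $\beta(v,v)=0$ says that $\xi(v)\in X(K)$. If $p$ is odd, then $\beta(v,v')=0$. The three families of forms give in turn $\xi_i(v')=0$, then $\xi_i'(v')=\xi_i(v)$, and finally $\xi(v)\in X(K)$.
\end{proof}

We fix such a $\beta$ and set
\[
n=1+N+m,\qquad r=n(n-1)/2,\qquad C=2rn.
\]
We choose a power $P$ of $p$ with $P>\max(p,2C)$, and we put
\[
q=P^2,\qquad R=q^r,\qquad Q=q^{r+1}.
\]

Let $U$ be the group of upper unitriangular $n\times n$ matrices. The \emph{weight} of a position $(i,j)$ is $j-i$. We number the positions above the diagonal $\nu=1,\dots,r$ so that their weights $d_\nu$ are non-decreasing. Let $e_\nu(c)$ be the elementary matrix with entry $c$ in position $\nu$. Let $U_\nu$ be the normal subgroup of matrices whose entries in the positions $<\nu$ vanish, so that $U_1=U$ and $U_{r+1}=1$. Multiplying a matrix on either side by $u\in U_\nu$ does not change its entries in the positions $<\nu$, and in position $\nu$ it adds the entry of $u$.

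\begin{defi}
Let $H$ be the $A$-group scheme of triples $(t,y,z)\in\mathbb A^1\times\mathbb A^N\times\mathbb A^m$ such that the first two coordinates of $y$ are $t^P$ and $t^{pP}$, with the law
\[
(t,y,z)(t',y',z')=(t+t',\ y+y',\ z+z'+\beta(y,y')).
\]
Let $H^{(q)}$ be defined in the same way from the map $\beta^{(q)}$, whose coefficients are the $q$-th powers of those of $\beta$. The homomorphism $\Fr:H\to H^{(q)}$ raises all coordinates to the $q$-th power. For both groups $\tau$ denotes the homomorphism $(t,y,z)\mapsto t$ to $\Ga$.
\end{defi}

Regard $y$ and $z$ as row vectors, and let $M(y')$ be the $N\times m$ matrix such that $yM(y')=\beta^{(q)}(y,y')$. We get a homomorphism
\[
\iota:H^{(q)}\to U,\qquad (t,y,z)\mapsto\begin{pmatrix}1&y&z\\0&I_N&M(y)\\0&0&I_m\end{pmatrix}.
\]
It identifies $H_0:=\ker(\tau:H^{(q)}\to\Ga)$ with a closed subgroup of $U$.

\begin{defi}
Let $\cP$ be the group scheme of unitriangular matrices $\sigma(T,T')$ whose entry in position $\nu$ is a polynomial in $T,T'$ of total degree at most $d_\nu$. Taking in each position the coefficient of $T^{d_\nu}$, respectively of $T'^{\,d_\nu}$, defines homomorphisms $\ell,\ell':\cP\to U$. For a scalar $a$ we have a third homomorphism to $U$,
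\[
\sigma\mapsto\sigma[a]:=\sigma^{(Q)}(a^R,a^{RP}),
\]
where $\sigma^{(Q)}$ is obtained by raising all the coefficients of $\sigma$ to the $Q$-th power.
\end{defi}

The group $\Ga$ acts on $\cP$ by $(t*\sigma)(T,T')=\sigma(T+t,T'+t^P)$. Since $Q=qR$,
\begin{equation}\label{eq:shift}
\ell(t*\sigma)=\ell(\sigma),\qquad \ell'(t*\sigma)=\ell'(\sigma),\qquad (t*\sigma)[a]=\sigma[a+t^q].
\end{equation}
For each $a$ we let $\cP^r$ act on $U^r$ by
\[
\sigma\cdot_af=\bigl(\ell(\sigma_{i-1})\,f_i\,\sigma_i[a]^{-1}\bigr)_{i},
\]
with indices taken modulo $r$. Finally we define a homomorphism $\rho:\Ga\to U^r$ over $\mathbb F_p$ by $\rho_i(b)=e_i(b^{q^{r-i}})$ for $1\le i\le r$. The next lemma shows that the freedom to change $a$ by a $q$-th power is enough to reach every orbit.

\begin{lemm}\label{lem:absorb}
Let $L$ be an $A$-field, $a\in L$ and $f\in U(L)^r$. There exist $t\in L$ and $\sigma\in\cP(L)^r$ with $\ell'(\sigma_1)=1$ such that $\sigma\cdot_af=\rho(a+t^q)$.
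\end{lemm}

\begin{proof}
We will only act by elements $\sigma$ which do not involve $T'$. We show by induction on $\nu$ that we can arrange $f\equiv\rho(b)$ modulo $U_\nu^r$ for some $b\in a+L^q$. The case $\nu=1$ is empty, and the case $\nu=r+1$ is the lemma.

Suppose this holds for some $\nu\le r$, and put $d=d_\nu$. Let $\delta_i$ be the entry of $f_i-\rho_i(b)$ in position $\nu$. Define $\eta_i\in L$, for $i$ modulo $r$, by $\eta_{\nu-1}=\delta_\nu$ and
\[
\eta_{i-1}=\delta_i+a^{Rd}\eta_i^Q\qquad(i=\nu-1,\ \nu-2,\dots,\nu-r+1).
\]
Act by $\sigma_i=e_\nu(-\eta_iT^d)$. This keeps the earlier positions and replaces $\delta_i$ by $\delta_i-\eta_{i-1}+a^{Rd}\eta_i^Q$. So now $\delta_i=0$ for $i\ne\nu$, and $\delta_\nu=s^R$ with $s=a^d\eta_\nu^q$.

Put $b'=b+s^{q^\nu}\in a+L^q$. Then $\rho_i(b')=\rho_i(b)\,e_i(s^{q^{r+\nu-i}})$. The last factor lies in $U_{\nu+1}$ if $i>\nu$, and it equals $e_\nu(s^R)$ if $i=\nu$. If $i<\nu$, its entries are $Q$-th powers, so we can multiply $f_i$ on the right by it, using a constant matrix $\sigma_i$. This does not affect the other components, because $\ell(\sigma_i)=1$. We obtain $f\equiv\rho(b')$ modulo $U_{\nu+1}^r$.
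\end{proof}

\section{The group scheme and its torsors}\label{sec:group}

In this section we define $G$ as a stabilizer and prove the upper bounds. Put
\[
\Sigma=\{\sigma\in\cP^r:\ \ell'(\sigma_1)\in H_0\},\qquad \cG=\Sigma\rtimes H,\qquad Z=H^{(q)}\times U^r,
\]
where $h\sigma h^{-1}=\tau(h)*\sigma$. By \eqref{eq:shift}, the formulas
\[
\sigma\cdot(g,f)=\bigl(\ell'(\sigma_1)g,\ \sigma\cdot_{\tau(g)}f\bigr),\qquad h\cdot(g,f)=\bigl(g\Fr(h)^{-1},\ f\bigr)
\]
define an action of $\cG$ on $Z$.

\begin{defi}
The group scheme $G$ is the stabilizer in $\cG$ of the point $(1,1)$ of $Z$.
\end{defi}

\begin{lemm}\label{lem:torsors}
As an $A$-scheme, $G$ is the product of $\alpha_q$ and an affine space. It is flat, with connected unipotent fibers. For every $A$-field $L$ there is a bijection, functorial in $L$, between $H^1(L,G)$ and the set of $\cG(L)$-orbits in $Z(L)$.
\end{lemm}

\begin{proof}
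Inside $\cP^r\times H$, the equations of $G$ are
\[
\tau(h)^q=0,\qquad \ell'(\sigma_1)=\iota(\Fr(h)),\qquad \ell(\sigma_{i-1})=\sigma_i[0].
\]
Apart from the first one, they express certain top degree coefficients of $\sigma$ in terms of $h$ and of the constant coefficients of $\sigma$. This gives the first assertion.

The homomorphism $\ell'$ has a section, which multiplies the entry in position $\nu$ by $T'^{\,d_\nu}$. So $\Sigma$ is an extension of $H_0$ by $\ker(\ell')\times\cP^{r-1}$. Filtering by positions, we see that $\ker(\ell')$ and $\cP$ are successive extensions of copies of $\Ga$. The same holds for $H$ and $H_0$, hence for $\cG$. Thus the fibers of $G$ are unipotent and $H^1(L,\cG)$ is trivial.

Over an algebraically closed field we can move $g$ to $1$ using $H$, and then move $f$ to $1$ using constant matrices $\sigma_i$. As $Z$ is smooth, it follows that $Z_L=\cG_L/G_L$. The last assertion is now the exact sequence of a homogeneous space \cite[III, \S3.2]{Gi}.
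\end{proof}

\begin{prop}\label{prop:upper}
For every $A$-field $K$ we have $1\le\ed_KG\le2$. If $X(K)\ne\emptyset$, then $\ed_KG=1$.
\end{prop}

\begin{proof}
The class of $\tau(g)$ in $L/L^q$ depends only on the orbit of $(g,f)\in Z(L)$. If $L=K(a)$ with $a$ an indeterminate, then $a+L^q$ contains no element algebraic over $K$. Hence $\ed_KG\ge1$.

Let $\psi:\mathbb A^1_K\to H_K$ be a morphism with $\tau\psi=\mathrm{id}$, and let $\psi^{(q)}$ be its Frobenius twist. Take an extension $L/K$, a point $(g,f)\in Z(L)$, and put $a=\tau(g)$. Since $\Sigma(L)\to H_0(L)$ is surjective, we can move $g$ to $\psi^{(q)}(a)$. By Lemma \ref{lem:absorb} the orbit then contains a point
\[
\bigl(\psi^{(q)}(a),\ \rho(a+t^q)\bigr),
\]
which is defined over $K(a,t)$. So $\ed_KG\le2$.

If $X(K)\neq\emptyset$, take $v,v'$ as in Lemma \ref{lem:beta}(ii) and choose $\psi(t)=(t,\ t^Pv+t^{pP}v',\ 0)$. This is a homomorphism. Acting by $\psi(-t)$ we reach $(\psi^{(q)}(a+t^q),\rho(a+t^q))$, which is defined over $K(a+t^q)$.
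\end{proof}

\section{Fields of definition of transcendence degree one}\label{sec:lower}

In this section $K$ is an $A$-field such that $\ed_KG\le1$. We will prove that $X(K)\ne\emptyset$.

Let $a_0$ and $w$ be indeterminates, and put $L=K(a_0)$ and $E=L(w)$. We give $E$ the $w$-adic absolute value, which is trivial on $L$. Let $s$ be a power of $p$ and let $b_j\in L$ be linearly independent over $L^s$. Dividing by the largest $c_j^s$ and reducing modulo $w$, we see that
\begin{equation}\label{eq:orth}
\Bigl|\sum_j b_jc_j^s\Bigr|=\max_j|c_j|^s\qquad(c_j\in E).
\end{equation}
For $u\in U(E)$ with entries $u_\nu$, put $\|u\|=\max(1,\max_\nu|u_\nu|^{1/d_\nu})$. Then
\[
\|uu'\|\le\max(\|u\|,\|u'\|),\qquad \|u^{-1}\|=\|u\|.
\]
For a tuple of matrices we take the maximum over the components.

Our test torsor is given by the point $(g_0,f_0)\in Z(E)$, where
\[
g_0=\bigl(a_0,\ (a_0^P,a_0^{pP},0,\dots,0),\ 0\bigr)
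\]
and every component of $f_0$ is $e_1(w^{-1})$. It has a field of definition $F\subseteq E$ of transcendence degree at most $1$ over $K$. By Lemma \ref{lem:torsors} there are $(g,f)\in Z(F)$, $\sigma\in\Sigma(E)$ and $h\in H(E)$ such that
\begin{equation}\label{eq:descent}
g=\ell'(\sigma_1)\,g_0\Fr(h),\qquad f=\sigma\cdot_af_0,\qquad\text{where } a=\tau(g)\in F\cap(a_0+E^q).
\end{equation}
We fix these data.

\begin{lemm}\label{lem:wound}
For every $\pi\in\cP(E)^r$ we have
\[
\max\bigl(\|\ell(\pi)\|,\|\ell'(\pi)\|\bigr)^Q\le\|\pi[a]\|\le\max\bigl(\|\pi\cdot_af_0\|,\ |w|^{-1}\bigr).
\]
Moreover, the absolute value is nontrivial on $F$.
\end{lemm}

\begin{proof}
By \eqref{eq:shift} it is enough to prove the inequalities with $a_0$ in place of $a$. An entry $\sum c_{kl}T^kT'^{\,l}$ of $\pi_i$ gives the entry $\sum c_{kl}^Q\,a_0^{R(k+Pl)}$ of $\pi_i[a_0]$. As $k,l<n<P$, the exponents $R(k+Pl)$ are distinct and less than $Q$. By \eqref{eq:orth} this entry has absolute value $\max|c_{kl}|^Q$, which gives the first inequality. The definition of the action now yields
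\[
\|\pi[a]\|\le\max\bigl(\|\pi\cdot_af_0\|,\ |w|^{-1},\ \|\pi[a]\|^{1/Q}\bigr),
\]
and the second inequality follows.

Suppose that the absolute value is trivial on $F$. Then $\|f\|=1$, so $\|\sigma[a]\|\le|w|^{-1}$. Consider the entries in position $1$, which has weight $1$. That of $\sigma_1[a]$ has valuation divisible by $Q$ if it is nonzero, so its absolute value is at most $1$. That of $\ell(\sigma_r)$ has absolute value at most $|w|^{-1/Q}$. Hence that of $f_1=\ell(\sigma_r)e_1(w^{-1})\sigma_1[a]^{-1}$ has absolute value $|w|^{-1}$, a contradiction.
\end{proof}

In particular $F$ has transcendence degree exactly $1$. We next choose a good generator. The argument which shows that the infinitesimal action below is regular is due to Fakhruddin \cite[Proposition 2.2]{Fa}.

\begin{lemm}\label{lem:coordinate}
We have $F=K(x)$, where $|x|\ge|w|^{-1}$ and $x\in\varphi(a_0)+E^q$ for an additive polynomial $\varphi$ with coefficients in $K^q$ and $\varphi'(0)\ne0$.
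\end{lemm}

\begin{proof}
Put $b_0=a_0^{1/q}$, $L_1=K(b_0)$ and $E_1=L_1(w)$, with the $w$-adic absolute value. Put $b=a^{1/q}\in b_0+E$ and $F_1=F(b)$. Since $b$ has degree $q$ over $E$, we have $[F_1:F]=q$. By L\"uroth's theorem for subfields of a rational function field in several variables \cite[\S1.2]{Sc}, $F_1=K(\xi)$ for some $\xi$. The residue field of $F_1$ is algebraic over $K$ and contained in $L_1$, so it is $K$. We may therefore choose $\xi$ with $|\xi|>1$.

Let $\theta=\sum D_i\epsilon^i:E_1\to E_1[\epsilon]/(\epsilon^q)$ be the $E$-algebra homomorphism with $\theta(b_0)=b_0+\epsilon$. It is an action of $\alpha_q$ with field of invariants $E$. As $\theta(b)=b+\epsilon$, the $D_i$ preserve $F_1$. They also preserve $L_1[w]$ and $L_1[w^{-1}]$. Since $\epsilon$ is nilpotent, they preserve all local rings of $\mathbb P^1_{L_1}$.

Now $\xi\notin L_1$, so $\xi$ defines a surjective morphism $\mathbb P^1_{L_1}\to\mathbb P^1_K$. Thus each local ring of $\mathbb P^1_K$ is the intersection of $F_1$ with a local ring of $\mathbb P^1_{L_1}$, and it is stable under the $D_i$. Hence $D_i\xi\in K[\xi]$. Also $|D_i\xi|\le|\xi|$, because $D_i$ preserves the valuation ring and commutes with multiplication by $w$. Therefore
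\[
\theta(\xi)=\chi(\epsilon)\xi+\varphi_1(\epsilon)
\]
for polynomials $\chi,\varphi_1$ over $K$ of degree less than $q$. Since $\theta$ is an action, $\chi$ is a character of $\alpha_q$ over $K$. So $\chi=1$, and then $\varphi_1$ is additive. The $K$-derivation $D_1$ is nonzero on $F_1$, as $D_1b=1$, so $\varphi_1'(0)\ne0$.

The element $\xi-\varphi_1(b_0)$ is invariant, so it lies in $E$. Take $x=\xi^q\in F$, and let $\varphi$ be obtained by raising the coefficients of $\varphi_1$ to the $q$-th power. Then $x\in\varphi(a_0)+E^q$ and $|x|>1$. Finally $[F_1:K(x)]=q$ gives $F=K(x)$.
\end{proof}

The fact that $x$ differs from a unit by a $p$-th power allows us to transfer approximations by $Q$-th powers from $E$ to $F$, with a controlled loss.

\begin{lemm}\label{lem:approx}
Let $c=\sum_jm_jc_j^Q$ with $m_j\in F$ and $c_j\in E$. Suppose that $|c-b|\le\delta$ for some $b\in F$ and $\delta>0$. Then there are $c_j'\in F$ such that $|c-\sum_jm_jc_j'^{\,Q}|\le|x|^Q\delta$.
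\end{lemm}

\begin{proof}
We claim that for each power $s\ge p$ of $p$ there is a basis $\mathcal B_s$ of $F$ over $F^s$ such that, for finite sums with $c_\mu\in E$,
\begin{equation}\label{eq:almost}
\max_{\mu\in\mathcal B_s}|\mu c_\mu^s|\le|x|^{s-1}\Bigl|\sum_{\mu\in\mathcal B_s}\mu c_\mu^s\Bigr|.
\end{equation}
Let $\mathcal B_p$ consist of the elements $\lambda x^i$, where $\lambda$ runs through a basis of $K$ over $K^p$ and $0\le i<p$. Write $x=x_0+x_1$ with $x_0=\varphi(a_0)$. Then $x_1\in E^p$ and $|x_1|=|x|$. Since $x_0\in\varphi'(0)a_0+L^p$, the elements $\lambda x_0^i$ form a basis of $L$ over $L^p$. An element $e=\sum\lambda x^ie_{\lambda i}$ with $e_{\lambda i}\in E^p$ can be rewritten as $\sum\lambda x_0^je'_{\lambda j}$ with $e'_{\lambda j}\in E^p$, where
\[
e_{\lambda i}=\sum_{i\le j<p}\binom ji(-x_1)^{j-i}e'_{\lambda j}.
\]
By \eqref{eq:orth} we have $|e'_{\lambda j}|\le|e|$. Hence $|x^ie_{\lambda i}|\le|x|^{p-1}|e|$, which is \eqref{eq:almost} for $s=p$. Inductively, take $\mathcal B_{ps}=\{\mu\mu'^{\,p}:\mu\in\mathcal B_p,\ \mu'\in\mathcal B_s\}$. Applying the inequality for $p$ and then the one for $s$ gives the exponent $(p-1)+p(s-1)=ps-1$. This proves the claim.

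By \eqref{eq:almost}, $F\otimes_{F^Q}E^Q$ embeds in $E$. The completion $\widehat F$ is discretely valued. So the non-archimedean Hahn--Banach theorem \cite{In} gives an $\widehat F$-linear projection $\kappa:\widehat E\to\widehat F$ with $|\kappa(e)|\le|e|$. Define
\[
\Pi:F\otimes_{F^Q}E^Q\to\widehat F,\qquad \Pi(\mu\otimes e^Q)=\mu\,\kappa(e)^Q .
\]
This map is additive and is the identity on $F$. By \eqref{eq:almost} it multiplies absolute values by at most $|x|^Q$. Applying it to $c-b$, we get $|\sum m_j\kappa(c_j)^Q-b|\le|x|^Q\delta$. It remains to choose $c_j'\in F$ close enough to $\kappa(c_j)$.
\end{proof}

Let $\Lambda(E)\subseteq U(E)$ be the image of $\cP(E)$ under $\pi\mapsto\pi[a]$, and define $\Lambda(F)\subseteq U(F)$ in the same way. Membership in these groups is a condition on each entry separately: the entry in position $\nu$ must have the form $\sum_{k+l\le d_\nu}a^{R(k+Pl)}c_{kl}^Q$.

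\begin{lemm}\label{lem:matrixapprox}
Let $u\in U(F)$, and suppose that $u\in\gamma\Lambda(E)$ with $\gamma\in U(E)$. Then there is $\lambda'\in\Lambda(F)$ such that $\|u\lambda'\|\le|x|^{Qr}\|\gamma\|$.
\end{lemm}

\begin{proof}
Suppose that $u=\gamma\lambda$ with $\lambda\in\Lambda(E)\cap U_\nu(E)$, as is the case for $\nu=1$. Let $c$ be the entry of $\lambda$ in position $\nu$. It differs from the corresponding entry of $u$ by at most $\|\gamma\|^{d_\nu}$. Lemma \ref{lem:approx} gives $c'$ with $e_\nu(c')\in\Lambda(F)$ and $|c-c'|\le|x|^Q\|\gamma\|^{d_\nu}$. We have
\[
u\,e_\nu(-c')=\bigl(\gamma\,e_\nu(c-c')\bigr)\cdot\bigl(e_\nu(c'-c)\,\lambda\,e_\nu(-c')\bigr).
\]
The first factor has norm at most $|x|^Q\|\gamma\|$, and the second lies in $\Lambda(E)\cap U_{\nu+1}(E)$. After $r$ such steps the second factor is trivial.
\end{proof}

We come to the key estimate. What matters is that its exponent does not depend on $P$.

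\begin{prop}\label{prop:bounded}
There exists $u\in U(F)$ such that $\|u\,\ell'(\sigma_1)\|\le|x|^{2r}$.
\end{prop}

\begin{proof}
For $\pi$ in the coset $\cP(F)^r\sigma$, the tuple $f'=\pi\cdot_af_0$ lies in $U(F)^r$. The norms form a discrete subset of $[1,\infty)$, so we can choose $\pi$ such that $B=\|f'\|$ is minimal. Put $\delta=\max(B^{1/Q},|x|)$.

We have $f'_i\in\gamma_i\Lambda(E)$ with $\gamma_i=\ell(\pi_{i-1})e_1(w^{-1})$, and $\|\gamma_i\|\le\delta$ by Lemma \ref{lem:wound}. By Lemma \ref{lem:matrixapprox} there is $\pi'\in\cP(F)^r$ such that $\|f_i'\,\pi_i'[a]^{-1}\|\le|x|^{Qr}\delta$ for all $i$. Then $\|\pi'[a]\|\le\max(B,|x|^{Qr}\delta)$, so Lemma \ref{lem:wound} gives $\|\ell(\pi')\|\le|x|^{Qr}\delta$. By minimality,
\[
B\le\|\pi'\cdot_af'\|\le|x|^{Qr}\max(B^{1/Q},|x|).
\]
Hence $B\le|x|^{2Qr}$. Applying Lemma \ref{lem:wound} once more, we get $\|\ell'(\pi_1)\|\le|x|^{2r}$. Since $\ell'(\pi_1)\in U(F)\,\ell'(\sigma_1)$, the proof is complete.
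\end{proof}

\begin{prop}\label{prop:lower}
The scheme $X$ has a $K$-point.
\end{prop}

\begin{proof}
Take $u$ as in Proposition \ref{prop:bounded}. By \eqref{eq:descent},
\[
u\,\iota(g)=\gamma\,\iota(\Fr(h)),\qquad\text{where }\gamma=u\,\ell'(\sigma_1)\,\iota(g_0).
\]
The left side lies in $U(F)$. Since $\|\gamma\|\le|x|^{2r}$, all entries of $\gamma$ have absolute value at most $|x|^C$. Write $(1,y,z)$, $(1,y',z')$ and $(1,y'',z'')$ for the first rows of $u\,\iota(g)$, $\gamma$ and $\iota(\Fr(h))$. With the maximum norm on vectors, we have
\begin{equation}\label{eq:rows}
y=y'+y'',\qquad z=z'+z''+\beta^{(q)}(y',y''),\qquad |y'|,|z'|\le|x|^C.
\end{equation}
Here $y,z$ have coordinates in $K(x)$, and $y'',z''$ have coordinates in $E^q$. The first two coordinates of $y''$ are $(a-a_0)^P$ and $(a-a_0)^{pP}$.

We may assume that $y$ and $z$ are polynomials in $x$. Indeed, let $c$ be $y$ minus its polynomial part, so that $|c|<1$. Then \eqref{eq:rows} still holds after replacing $y,y',z,z'$ by
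\[
y-c,\qquad y'-c,\qquad z-\beta^{(q)}(c,y),\qquad z'-\beta^{(q)}(c,y').
\]
After this we subtract the non-polynomial part of $z$ from both $z$ and $z'$. Write
\[
y=\sum_iv_ix^i,\qquad z=\sum_i\zeta_ix^i\qquad(v_i\in K^N,\ \zeta_i\in K^m).
\]
We will show that the $q$-th roots of $v_P$ and $v_{pP}$ span a plane as in Lemma \ref{lem:beta}(iii).

\emph{Step 1: the coordinates of $v_i$ lie in $K^q$ for $i>C$.} Choose a $K^q$-linear projection $K\to K^q$. It extends to a $K^q(a_0,w)$-linear projection $\varpi$ of $E=K\otimes_{K^q}K^q(a_0,w)$ onto $K^q(a_0,w)$. Each element of $E$ is a quotient of polynomials with denominator in $K^q[a_0,w]$, and $\varpi$ acts on the coefficients of the numerator. So $|\varpi(e)|\le|e|$. Both $x$ and $E^q$ lie in $K^q(a_0,w)$. Therefore
\[
\sum_i(v_i-\varpi(v_i))x^i=y-\varpi(y)=y'-\varpi(y')
\]
has absolute value at most $|x|^C$, and the assertion follows.

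\emph{Step 2: the derivatives of $y$.} As $\varphi'(0)\ne0$, there is $\omega\in\epsilon K[\epsilon]/(\epsilon^q)$ with $\varphi(\omega)=\epsilon$. Let $\sum_{j<q}\partial_j\epsilon^j:E\to E[\epsilon]/(\epsilon^q)$ be the $K(w)$-algebra homomorphism sending $a_0$ to $a_0+\omega$. It is the identity on $E^q$, so it sends $x$ to $x+\epsilon$. Thus $\partial_jx^i=\binom ijx^{i-j}$. Also $|\partial_je|\le|e|$ for all $e\in E$. For $0<j<q$ we have $\partial_jy=\partial_jy'$, so the polynomial $\partial_jy$ has degree at most $C$.

Suppose that $i>2C$ is neither a power of $p$ nor a multiple of $q$, and let $j$ be the largest power of $p$ dividing $i$. Then $j<q$, $\binom ij\ne0$ in $K$, and $i-j\ge i/2>C$. Hence $v_i=0$. Since $2C<P<pP<q$, it follows that
\[
\partial_jy=v_j\qquad\text{for }j\in\{P,pP\}.
\]

\emph{Step 3: the equations.} Let $j,k\in\{P,pP\}$. Applying $\partial_j$ to \eqref{eq:rows} gives
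\[
\partial_jz-\beta^{(q)}(v_j,y)=\partial_jz'-\beta^{(q)}(v_j,y').
\]
The right side has absolute value at most $|x|^C$. So the coefficient of $x^k$ on the left is zero, that is,
\[
\beta^{(q)}(v_j,v_k)=\binom{j+k}{j}\zeta_{j+k}.
\]
This expression is symmetric in $j$ and $k$. If $p=2$ it vanishes for $j=k$, because $\binom{2j}{j}$ is even.

\emph{Step 4: the first two coordinates.} Since $a\in a_0+E^q$, we have $da/dx=\partial_1a=c_1$, where $c_1=1/\varphi'(0)\in K^\times$. So $c_1$ is the coefficient of $x$ in the expansion of $a$ in $K((1/x))$. By \eqref{eq:rows}, the first two coordinates of $y$ differ from $a^P$ and $a^{pP}$ by elements of $F$ of absolute value at most $|x|^C$. Consequently
\[
v_P=(c_1^P,0,*,\dots,*),\qquad v_{pP}=(*,c_1^{pP},*,\dots,*).
\]

By Step 1 the coordinatewise $q$-th roots of $v_P$ and $v_{pP}$ lie in $K^N$. By Steps 3 and 4 they span a plane satisfying Lemma \ref{lem:beta}(iii). Hence $X(K)\ne\emptyset$.
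\end{proof}

\section{Comparison of essential dimension over different fields}\label{sec:appl}

We now collect the results and draw the consequences.

\begin{theo}\label{thm:main}
Let $A$ be an $\mathbb F_p$-algebra and $X$ an $A$-scheme of finite presentation. There exists a group scheme $G$ over $A$, with connected unipotent fibers, such that for every $A$-field $K$
\[
\ed_KG=\begin{cases}1&\text{if }X(K)\neq\emptyset,\\ 2&\text{if }X(K)=\emptyset.\end{cases}
\]
\end{theo}

\begin{proof}
Combine Lemma \ref{lem:torsors} with Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

\begin{theo}\label{thm:converse}
Let $A$ be a noetherian $\mathbb F_p$-algebra and let $K$, $L$ be $A$-fields. Then $\ed_LG\le\ed_KG$ for every group scheme $G$ over $A$ if and only if every $A$-scheme of finite type with a $K$-point has an $L$-point.
\end{theo}

\begin{proof}
If some $X$ has a $K$-point and no $L$-point, Theorem \ref{thm:main} gives $G$ with $\ed_KG=1$ and $\ed_LG=2$.

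The other implication is a reformulation of Theorem \ref{thm:To}, and holds in any characteristic. Let $G$ be given. By \cite[Lemma 4.8]{To} and its proof, $\ed_KG=\ed_{K'}G$ for a subfield $K'\subseteq K$ finitely generated over the image of $A$. Write $K'=k(S)$ with $S$ an integral $A$-scheme of finite type, and let $V\subseteq S$ be the open subscheme given by Theorem \ref{thm:To} for $G_S$. It has a $K$-point, hence an $L$-point, with image $s$, say. Then $\ed_LG\le\ed_{k(s)}G\le\ed_{K'}G=\ed_KG$.
\end{proof}

Take $A=L=k$, a field of characteristic $p$. We find that an extension $K/k$ preserves the essential dimension of all group schemes exactly when $k$ is existentially closed in $K$. The next two corollaries are special cases.

\begin{coro}\label{cor:dense}
Let $k$ be a field of characteristic $p>0$ and $X$ an integral $k$-scheme of finite type. Then $X(k)$ is Zariski dense if and only if $\ed_kG=\ed_{k(X)}G$ for every group scheme $G$ over $k$.
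\end{coro}

\begin{proof}
A $k$-scheme of finite type has a $k(X)$-point if and only if it receives a morphism from a non-empty open subscheme of $X$. So the condition of Theorem \ref{thm:converse} says that every such open subscheme has a $k$-point.
\end{proof}

A field $k$ is called \emph{large} if every smooth $k$-curve with a rational point has infinitely many. This holds if and only if $k$ is existentially closed in $k((t))$ \cite[Proposition 1.1]{Po}. So we obtain the following.

\begin{coro}
A field $k$ of characteristic $p>0$ is large if and only if $\ed_kG=\ed_{k((t))}G$ for every group scheme $G$ over $k$.
\end{coro}

\begin{exam}\label{ex:elliptic}
Let $k=\mathbb F_p(s)$ and let $S$ be the base change to $k$ of an elliptic curve over $\mathbb F_p$. The set $S(k)$ is finite and non-empty. Applying Theorem \ref{thm:main} to $S\setminus S(k)$, we get $G$ over $k$ with $\ed_kG=2$ and $\ed_{k(S)}G=1$. Thus for the constant family $G_S$ the inequality of Theorem \ref{thm:To} fails at every rational point of the smooth curve $S$.
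\end{exam}

For non-constant families, the locus where the inequality holds can be prescribed, even on geometric fibers.

\begin{coro}\label{cor:constructible}
Let $S$ be a noetherian affine scheme over $\mathbb F_p$ and $W\subseteq S$ a constructible subset. There exists a group scheme $G$ over $S$ such that, for $s\in S$ and any extension $K/k(s)$, we have $\ed_KG=1$ if $s\in W$ and $\ed_KG=2$ if $s\notin W$.
\end{coro}

\begin{proof}
Write $W$ as a finite union of locally closed subschemes and apply Theorem \ref{thm:main} to their disjoint union.
\end{proof}

\begin{coro}\label{cor:undecidable}
Let $k=\mathbb F_p(s)$. No algorithm decides, from a presentation of the Hopf algebra of a group scheme $G$ over $k$, whether $\ed_kG=1$.
\end{coro}

\begin{proof}
The group scheme of \S\ref{sec:group} is computed explicitly from equations for $X$. So such an algorithm would decide whether a system of polynomial equations has a solution in $k$. This is impossible, by Pheidas \cite{Ph} for odd $p$ and by Videla \cite{Vi} for $p=2$.
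\end{proof}

We turn to characteristic zero, where a single smooth point is enough for invariance. This is a direct consequence of the work of Reichstein and Scavia.

\begin{prop}\label{prop:zero}
Let $k$ be a field of characteristic zero and $X$ an integral $k$-scheme of finite type with a smooth $k$-point. Then $\ed_kG=\ed_{k(X)}G$ for every group scheme $G$ over $k$.
\end{prop}

\begin{proof}
Let $L/k$ be an extension. By \cite[Theorem 1.2(i)]{RS}, if the generic fiber of a $G$-torsor over $L[[t]]$ has a field of definition of transcendence degree $d$ over $k((t))$, then its special fiber has one of transcendence degree at most $d$ over $k$. Applying this to constant torsors gives $\ed_kG\le\ed_{k((t))}G$. The smooth point gives an embedding of $k(X)$ in $k'=k((t_1))\cdots((t_e))$, where $e=\dim X$. Hence $\ed_kG\le\ed_{k'}G\le\ed_{k(X)}G\le\ed_kG$.
\end{proof}

\begin{exam}\label{ex:fermat}
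The Fermat quartic $x^4+y^4=z^4$ over $\mathbb Q$ is smooth and has exactly four rational points. By Proposition \ref{prop:zero} it gives a negative answer to (Q). Being of general type, it also disproves statement (L) of \cite[\S4]{To}, according to which the function field of a variety of general type over a number field would always lower the essential dimension of some group scheme.
\end{exam}

\begin{rema}
By Lemma \ref{lem:torsors}, the fibers of our group scheme satisfy $\dim\Lie G_K-\dim G_K=1$. So $G_K$ is almost special in the sense of \cite{TV} exactly when $X(K)\ne\emptyset$. The quotient $\alpha_q$ is used in an essential way in Lemma \ref{lem:coordinate}. We do not know whether Corollary \ref{cor:dense} remains true if only smooth group schemes are allowed.
\end{rema}

\end{document}
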